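\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathsf G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cD}{\mathscr D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\ip}{\mathbin{\lrcorner}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
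\numberwithin{equation}{section}

\begin{document}

\title{$\G_2$-instantons of higher charge on the $7$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear deformation theory of the $\G_2$-instantons on the round $7$-sphere that are pulled back from irreducible ASD instantons on $S^4$, for any compact simple structure group and any charge $\kappa\ge2$. We compute the quartic term of the Kuranishi potential and prove that the moduli space is singular at every such pullback. The pullbacks lie in the closure of a smooth open subset of the moduli space, consisting of $\Spin(7)$-rotations of Hermitian-Yang-Mills connections on $\CP^3$. For $\SU(2)$ this subset has dimension $16\kappa$, as predicted by Waldron.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\phi$ be the standard nearly parallel $\G_2$-structure on $S^7$, and let $\psi=*\phi$. The automorphism group of $\phi$ is $\Spin(7)$. A connection $A$ over $S^7$ is a \emph{$\G_2$-instanton} if
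\[
\psi\wedge F_A=0.
\]
These connections are the links of conical $\Spin(7)$-instantons on $\R^8$. Examples come from the complex and quaternionic Hopf fibrations
\[
\Pi:S^7\to\CP^3,\qquad \pi:S^7\to S^4:
\]
one may pull back either a Hermitian-Yang-Mills (HYM) connection by $\Pi$ or an anti-self-dual (ASD) instanton by $\pi$. The second construction factors through the first, via the twistor fibration $\CP^3\to S^4$.

Waldron determined the infinitesimal deformations of the second class. If $B$ is an irreducible ASD instanton with deformation space $V_B$, then by \cite[Theorem 5.11]{W} the space of infinitesimal deformations of $A=\pi^*B$ is
\begin{equation}\label{waldron}
\cH_A=\pi^*V_B\oplus I_1\pi^*V_B\oplus I_2\pi^*V_B,
\end{equation}
where $I_1,I_2$ are two of the complex structures of $\R^8=\H^2$. For $\SU(2)$ and charge $\kappa=1$ he integrated all of these deformations and identified the resulting $15$-dimensional component \cite[Theorem 1.1]{W}. For $\SU(2)$ and $\kappa\ge2$ he made three predictions \cite[\S6.3]{W}:
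\begin{enumerate}
\item[(i)] the only integrable deformations come from $\CP^3$ and from $\Spin(7)$;
\item[(ii)] the resulting component has generic dimension $16\kappa$;
\item[(iii)] this component is singular along the pullbacks from $S^4$.
\end{enumerate}

There has since been further work on the linear theory. Singhal \cite{Si} treats homogeneous instantons on nearly parallel $\G_2$-manifolds, and Han and Wen \cite{HW} compute the Yang-Mills index and nullity of the standard unit-charge pullback. The relation between $\G_2$-instantons and transverse HYM connections is studied by Portilla and S\'a Earp \cite{PS} and by Madnick and Windes \cite{MW}. To our knowledge, the integrability of \eqref{waldron} in higher charge has remained open.

\subsection{Summary}
We prove (ii), (iii), and a generic form of (i), for every compact, simple, simply connected structure group $G$. Fix a charge $\kappa$ for which the moduli space $\cM$ of irreducible ASD $G$-instantons on $S^4$ is nonempty, and put
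\[
n=\dim\cM=4h^\vee\kappa-\dim G,
\]
where $h^\vee$ is the dual Coxeter number. Let $\cN$ be the connected component, containing the twistor pullbacks of $\cM$, of the moduli space of irreducible unobstructed HYM connections on $\CP^3$. It has real dimension $2n$; see \S\ref{ss:hym}.

\begin{thm}\label{thm:component}
Let $\kappa\ge2$. There is a closed, nowhere dense, real-analytic subset $\cD\subset\cN$ with the following property. For $C\in\cN\setminus\cD$, the space of infinitesimal deformations of $\Pi^*C$ has dimension $2n+6$, and every $\G_2$-instanton near $\Pi^*C$ is gauge equivalent to a $\Spin(7)$-rotation of the pullback of an element of $\cN$.

The set $\Spin(7)\cdot\Pi^*(\cN\setminus\cD)$ is a smooth open subset of the $\G_2$-instanton moduli space, of dimension $2n+6$, whose closure contains $\pi^*\cM$. For $G=\SU(2)$ its dimension is $16\kappa$.
\end{thm}

One cannot take $\cD$ to consist only of the rotated pullbacks from $S^4$: for $\SU(2)$ and $\kappa\ge3$, the deformation space jumps along a real hypersurface (Proposition \ref{prop:wall}).

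We write the elements of \eqref{waldron} as triples $(v_0,v,w)\in V_B^3$. Such an element is \emph{integrable} if it is the initial velocity of a $C^1$ path of $\G_2$-instantons. Let $W_B\subset V_B$ be the $5$-dimensional subspace generated by conformal gradient fields.

\begin{thm}\label{thm:obstructed}
Let $\kappa\ge2$.
\begin{enumerate}
\item[(a)] For every $B\in\cM$, the $\G_2$-instanton moduli space is singular at $\pi^*B$, and the integrable elements of \eqref{waldron} lie in a proper algebraic cone.
\item[(b)] For $B$ outside a closed, nowhere dense, real-analytic subset of $\cM$, and $v$ outside a proper algebraic subset of $V_B$, the deformation $(v_0,v,w)$ is integrable if and only if $w\in\R v+W_B$.
\end{enumerate}
\end{thm}

Irreducible instantons of charge one exist only for $\SU(2)$ \cite[\S8]{AHS}. Thus Waldron's $15$-dimensional family is the only case in which all of \eqref{waldron} is integrable.

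In \S\ref{sec:conv} we fix conventions. In \S\ref{sec:potential} we prove Theorem \ref{thm:quartic}, which expresses the quartic term of the Kuranishi potential at $\pi^*B$ as an explicit biquadratic form $K_B(v,w)$ on $V_B$. The formula resembles Groisser and Parker's formula for the curvature of the $L^2$ metric \cite{GP}, but has a different Green operator.

The main task is then to show that $K_B(v,\cdot)$ has the largest possible rank for some $B$ and $v$. The form has no sign, so a vanishing argument is not available. In \S\ref{sec:flat} we show that, as $B$ concentrates at a point, $K_B$ converges after rescaling to the sectional curvature of the hyperk\"ahler moduli space of framed instantons on $\R^4$. In \S\ref{sec:rank} we determine the rank of this curvature by induction on the charge, using Maciocia's ADHM isometry \cite{Ma} and the expansion for widely separated instantons of Christ, Weinberg and Stanton \cite{CWS}. General groups are reached by perturbing an embedded $\SU(2)$-instanton.

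In \S\ref{sec:global} we prove the two theorems. Prediction (i) without genericity is not settled here for $\SU(2)$. We give a finite-dimensional criterion for it, and show that it fails for $\SU(4)$.

\section{Conventions}\label{sec:conv}

\subsection{The Hopf fibration}\label{ss:hopf}
We use the conventions of \cite{W}. The complex structures $I_1,I_2,I_3=I_1I_2$ generate the action of $\Sp(1)$ on $S^7$. The quotient map $\pi$ is a Riemannian submersion onto the sphere $S^4$ of radius $1/2$, with totally geodesic fibers of volume $2\pi^2$. The map $\Pi$ is the quotient by $e^{tI_1}$. We usually omit $\pi^*$ from the notation for forms.

Let $U_i=I_ix$, let $\zeta_i$ be the dual $1$-form, and let $\bar\omega_i$ be the horizontal part of $\langle I_i\cdot,\cdot\rangle$. The $\bar\omega_i$ form an orthogonal frame of $\pi^*\Lambda^+$, parallel in horizontal directions, with $|\bar\omega_i|^2=2$. The $I_i$ act on horizontal $1$-forms through the metric. Let $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,-1)$, and let $(i,j,k)$ denote a cyclic permutation of $(1,2,3)$. Then
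\begin{equation}\label{structure}
\phi=\zeta_1\wedge\zeta_2\wedge\zeta_3+\sum_i\epsilon_i\,\zeta_i\wedge\bar\omega_i,\qquad
d\zeta_i=2\zeta_j\wedge\zeta_k+2\bar\omega_i .
\end{equation}
Writing $\cL_i$ for the Lie derivative along $U_i$, we have
\begin{equation}\label{lie}
\cL_iI_i=0,\qquad \cL_iI_j=-2I_k,\qquad \cL_iI_k=2I_j,
\end{equation}
and the same relations hold for the $\zeta_i$ and the $\bar\omega_i$.

The group $\Spin(7)$ contains $I_1$, $I_2$ and $e^{tI_3}$. It acts by conjugation, through $\mathrm{SO}(7)$, on a $7$-dimensional space of skew-symmetric matrices. The unit sphere $S^6$ of this space consists of complex structures and contains $I_1$ and $I_2$. The stabilizer of $I_1$ is $\SU(4)$.

\subsection{ASD instantons}\label{ss:asd}
A connection is \emph{irreducible} if its adjoint bundle $\mathfrak g_P$ has no nonzero parallel section. Its stabilizer is then finite. Statements about smoothness or analyticity of moduli spaces refer to Coulomb slices, before division by this finite group. We write $d$ for the exterior derivative coupled to the connection at hand.

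For $B\in\cM$, the operator $d^+$ is onto and $V_B=\ker(d^*\oplus d^+)$ has dimension $n$ \cite{AHS}. We set
\[
W_B=\{\iota_XF_B\mid X\text{ is the gradient of a linear function on }S^4\subset\R^5\}.
\]
This is a $5$-dimensional subspace of $V_B$, since a nonzero ASD curvature annihilates no nonzero tangent vector. By \cite[Proposition 4.4]{W}, $I_1W_B\oplus I_2W_B$ consists of infinitesimal $\Spin(7)$-rotations of $\pi^*B$.

Let $\widetilde\cM$ be the moduli space of all $G$-instantons of charge $\kappa$ framed at a point, reducible ones included. It is a smooth manifold of dimension $4h^\vee\kappa$, on which $G$ acts by change of framing. It is connected: by \cite{Ba} it is the space of framed holomorphic bundles on $\CP^2$, whose connectedness is proved in \cite{BFG}. The principal orbit theorem now shows that irreducible instantons are dense in $\widetilde\cM$ and that $\cM$ is connected.

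\subsection{Hermitian-Yang-Mills connections}\label{ss:hym}
A connection $C$ on $\CP^3$ is HYM if and only if $\Pi^*C$ is a $\G_2$-instanton \cite[Proposition 6.2]{W}. Let $\mathcal E$ be its complexified adjoint bundle. We call $C$ \emph{unobstructed} if $H^2(\mathcal E)=0$. Near an irreducible unobstructed connection, the HYM moduli space is a real-analytic manifold with tangent space $H^1(\mathcal E)$ \cite[Chapter VII]{Ko}. Here $H^0(\mathcal E)=H^3(\mathcal E)=0$, so $h^1(\mathcal E)=-\chi(\mathcal E)$.

Suppose that $C$ is the twistor pullback of $B\in\cM$. Then $H^1(\mathcal E(-2))=0$ \cite{ADHM,At}. Every plane contains a line on which $\mathcal E$ is trivial, so restriction to a plane gives $H^1(\mathcal E(-l))=0$ for all $l\ge2$. Serre duality gives $H^2(\mathcal E)=0$, and Riemann-Roch gives $h^1(\mathcal E)=2c_2(\mathcal E)-\dim G=n$. Since $\cM$ is connected, the component $\cN$ is well defined and has real dimension $2n$.

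\subsection{The Kuranishi potential}\label{ss:kur}
For a $2$-form $\beta$ write $\phi\ip\beta=*(\psi\wedge\beta)$. Let $A$ be an irreducible $\G_2$-instanton. The operator $L=\phi\ip d$ on $\Omega^1(\mathfrak g_P)$ is formally self-adjoint, and
\[
\cH_A=\ker L\cap\ker d^*\cong\ker L/\operatorname{im}d.
\]
The Chern-Simons functional
\begin{equation}\label{cs}
CS(a)=\tfrac12(a,La)+\tfrac16\big(a,\phi\ip[a\wedge a]\big)
\end{equation}
has gradient $\phi\ip F_{A+a}$. On the Coulomb slice $\ker d^*$ its Hessian is Fredholm. Solving the component of the equation orthogonal to $\cH_A$ therefore produces a real-analytic map $y(a)=O(|a|^2)$ from a ball in $\cH_A$ to $\cH_A^\perp\cap\ker d^*$. The \emph{Kuranishi potential} is
\[
f(a)=CS(a+y(a)).
\]
We use three standard properties of this reduction. The critical points of $f$ near $0$ parametrize the $\G_2$-instantons near $A$ in Coulomb gauge. At the critical point corresponding to $A'$, the null space of the Hessian of $f$ is isomorphic to $\cH_{A'}$. Finally, the construction is equivariant under bundle automorphisms that preserve $A$ and cover elements of $\Spin(7)$.

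\section{The Kuranishi potential of a pullback}\label{sec:potential}

Throughout this section $B\in\cM$ and $A=\pi^*B$, and $(v_0,v,w)$ denotes $v_0+I_1v+I_2w\in\cH_A$.

\subsection{Symmetries}

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item[(a)] Near the origin, $\{w=0\}$ consists of critical points of $f$ and is a chart for $\Pi^*\cN$. The subspace $\{v=0\}$ is a rotation of it. Every term of the Taylor series of $f$ has even, positive degree in $v$ and even, positive degree in $w$.
\item[(b)] If $w\in\R v+W_B$, then $(v_0,v,w)$ is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $\Sp(1)$ lifts to the pulled-back bundle and preserves $A$. The elements $I_1$ and $I_2$ act on $\cH_A$ by $(v_0,v,-w)$ and $(v_0,-v,w)$ respectively, while $e^{tI_3}$ rotates the pair $(v,w)$. Hence $f$ is even in $v$ and in $w$.

A Coulomb chart for $\cN$ at the twistor pullback of $B$ pulls back to an immersed $2n$-dimensional family of $\G_2$-instantons in the Coulomb slice at $A$. Its members are fixed by $I_1$, so their coordinates lie in $\{w=0\}$. This subspace also has dimension $2n$, so the family fills it near $0$. Therefore $f$ vanishes on $\{w=0\}$ and, by rotation, on $\{v=0\}$. This proves (a).

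Rotating $\{w=0\}$ by $e^{tI_3}$ shows that $(v_0,v,cv)$ is integrable for all $c\in\R$. Composing the resulting path with a one-parameter subgroup of $\Spin(7)$ adds an arbitrary element of $I_2W_B$ to its velocity. This proves (b).
\end{proof}

\subsection{Inverting the deformation operator}
Write $d^h$ for the horizontal part of $d$, and put $\Delta^h=d^*d^h$ on sections.

\begin{lemma}\label{lem:L}
For a horizontal $1$-form $b$ and sections $f_i,u$ of $\pi^*\mathfrak g_P$,
\begin{equation}\label{Lformula}
\begin{split}
L\Big(\sum_if_i\zeta_i+b\Big)={}&\sum_i\Big(U_jf_k-U_kf_j+(2+4\epsilon_i)f_i+\epsilon_i\,d^*(I_ib)\Big)\zeta_i\\
&+\sum_i\epsilon_iI_i\big(\cL_ib-d^hf_i\big),
\end{split}
\end{equation}
\begin{equation}\label{commutator}
d^*(I_id^hu)=-4U_iu.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be a horizontal $2$-form. By \eqref{structure},
\[
\phi\ip(\zeta_j\wedge\zeta_k)=\zeta_i,\qquad \phi\ip(\zeta_i\wedge b)=\epsilon_iI_ib,\qquad \phi\ip\beta=\sum_i\epsilon_i\langle\beta,\bar\omega_i\rangle\zeta_i.
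\]
We have $db=\sum\zeta_i\wedge\cL_ib+d^hb$, and $\langle d^hb,\bar\omega_i\rangle=d^*(I_ib)$ because $\bar\omega_i$ is horizontally parallel. Together with the formula for $d\zeta_i$, this gives \eqref{Lformula}.

The horizontal part of $d^2u=[F_A,u]$ reads $d^hd^hu+2\sum(U_iu)\bar\omega_i=[F_A,u]$. The right side is anti-self-dual, so pairing with $\bar\omega_i$ gives \eqref{commutator}.
\end{proof}

On sections of $\mathfrak g_P$ and of $\Lambda^+\otimes\mathfrak g_P$ over the sphere of radius $1/2$, define
\[
\Gr=(\nabla^*\nabla+8)^{-1}.
\]
We abbreviate $\Gr m$ to $\hat m$. For $p\in\Omega^+(\mathfrak g_P)$ let $p_i=\langle\pi^*p,\bar\omega_i\rangle/\sqrt2$. These sections satisfy
\begin{equation}\label{spinone}
U_ip_i=0,\qquad U_ip_j=-2p_k,\qquad U_ip_k=2p_j,\qquad(\Delta^h+8)\hat p_i=p_i.
\end{equation}

\begin{lemma}\label{lem:inverse}
Let $m\in\Omega^0(\mathfrak g_P)$ and $p\in\Omega^+(\mathfrak g_P)$ be defined on $S^4$. Each form on the left below equals $Ly$ for some $y$ whose vertical part is shown on the right:
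\[
\begin{array}{lcl}
m\zeta_3&\quad&-4\hat m\zeta_3\\[2pt]
p_1\zeta_1-p_2\zeta_2&&2(\hat p_1\zeta_1-\hat p_2\zeta_2)\\[2pt]
p_2\zeta_1+p_1\zeta_2&&2(\hat p_2\zeta_1+\hat p_1\zeta_2)\\[2pt]
p_3\zeta_3&&-2\hat p_1\zeta_1-2\hat p_2\zeta_2-4\hat p_3\zeta_3.
\end{array}
\]
\end{lemma}

\begin{proof}
Since $\hat m$ is constant on the fibers, Lemma \ref{lem:L} and \eqref{lie} give
\[
L(\hat m\zeta_3)=-2\hat m\zeta_3+I_3d^h\hat m,\qquad L(I_3d^h\hat m)=(\Delta^h\hat m)\zeta_3+4I_3d^h\hat m.
\]
Thus $L(I_3d^h\hat m-4\hat m\zeta_3)=m\zeta_3$, which is the first line.

Put $\sigma_i=p_i\zeta_i$, $z_i=\hat p_i\zeta_i$ and $\beta_i=I_id^h\hat p_i$, with no summation. Lemma \ref{lem:L}, \eqref{lie} and \eqref{spinone} give
\begin{align*}
Lz_i&=(2+4\epsilon_i)z_i-2z_j-2z_k-\epsilon_i\beta_i,\\
L\beta_i&=-\epsilon_i\sigma_i+8\epsilon_iz_i-8\epsilon_jz_j-8\epsilon_kz_k+2\epsilon_j(\beta_i-\beta_k)+2\epsilon_k(\beta_i-\beta_j).
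\end{align*}
It follows that
\begin{equation}\label{sigma12}
L(\beta_1+2z_2+2z_3)=-\sigma_1,\qquad L(\beta_2+2z_1+2z_3)=-\sigma_2.
\end{equation}
Subtracting gives the second line. The operator $\cL_3$ commutes with $L$, and
\[
\cL_3(p_1\zeta_1-p_2\zeta_2)=-4(p_2\zeta_1+p_1\zeta_2),
\]
so the third line follows from the second.

Finally, choose $b\in\Omega^1(\mathfrak g_P)$ on $S^4$ with $\sqrt2\,d^+b=p$. Its pullback is horizontal, and $Lb=\sigma_1+\sigma_2-\sigma_3$. Combining this with \eqref{sigma12} gives the last line.
\end{proof}

\subsection{The quartic term}

\begin{defn}\label{def:K}
For $\mathfrak g_P$-valued $1$-forms $v,w$ on $S^4$, with components $v_c,w_c$ in an orthonormal frame, let
\[
m(v,w)=\sum_c[v_c,w_c],\qquad p(v,w)=\sqrt2\,[v\wedge w]^+.
\]
For $v,w\in V_B$ define
\begin{equation}\label{K}
K_B(v,w)=3\big(m(v,w),\Gr m(v,w)\big)+\big(p(v,v),\Gr p(w,w)\big)-\big(p(v,w),\Gr p(v,w)\big),
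\end{equation}
where the inner products are those of $L^2(S^4)$.
\end{defn}

\begin{thm}\label{thm:quartic}
The Kuranishi potential at $\pi^*B$ is
\[
f(v_0,v,w)=\frac{4\pi^2}{3}K_B(v,w)+(\text{terms of degree at least }5).
\]
In particular, if $(v_0,v,w)$ is integrable, then $(v,w)$ is a critical point of $K_B$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sym}, $f$ has no terms of degree less than four, and its quartic term does not involve $v_0$. Let $a=I_1v+I_2w$ and $S=\phi\ip[a\wedge a]$. For horizontal forms $b,b'$ we have $\langle[b\wedge b'],\bar\omega_i\rangle=m(I_ib,b')$, so
\[
S=\sum_i\epsilon_i\,m(I_ia,a)\,\zeta_i,\qquad p(v,w)_i=m(I_iv,w).
\]
Put
\[
s=p(v,v)-p(w,w),\quad t=p(v,v)+p(w,w),\quad r=p(v,w),\quad m=m(v,w).
\]
Using $m(I_ib,b')=-m(b,I_ib')$ and the quaternion relations, we find
\[
S=(s_1+2r_2)\zeta_1+(-s_2+2r_1)\zeta_2+(t_3-2m)\zeta_3.
\]
By Lemma \ref{lem:inverse}, $S=Ly_S$ for a form $y_S$ with vertical part
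\[
(2\hat s_1+4\hat r_2-2\hat t_1)\zeta_1+(-2\hat s_2+4\hat r_1-2\hat t_2)\zeta_2+(-4\hat t_3+8\hat m)\zeta_3.
\]
In particular $S$ is orthogonal to $\ker L$, which contains $\cH_A$ and the exact forms. The quadratic term of $y(a)$ is $-\frac12y_S$ modulo $\ker L$. Substituting into \eqref{cs}, the quartic term of $f$ is $-\frac18(S,y_S)$.

The form $S$ is vertical, so only the vertical part of $y_S$ contributes. Averaging over the fibers gives
\[
\int_{S^7}\langle p_i,\hat p'_l\rangle=\frac{2\pi^2}{3}\delta_{il}\,(p,\Gr p'),\qquad\int_{S^7}\langle p_i,\hat m\rangle=\int_{S^7}\langle\hat p_i,m\rangle=0
\]
for any self-dual $p,p'$. Therefore
\[
(S,y_S)=2\pi^2\Big(\tfrac43(s,\Gr s)-\tfrac43(t,\Gr t)+\tfrac{16}3(r,\Gr r)-16(m,\Gr m)\Big)=-\frac{32\pi^2}{3}K_B(v,w).
\]
This proves the formula. For the last statement, evaluate $\nabla f$ along a path of critical points and take the term of order three.
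\end{proof}

By Lemma \ref{lem:sym}(b) and Theorem \ref{thm:quartic},
\begin{equation}\label{null}
\R v+W_B\ \text{ is contained in the null space of the quadratic form }K_B(v,\cdot).
\end{equation}

\section{The flat limit}\label{sec:flat}

\subsection{Curvature of the framed moduli space}
Regard the points of $\widetilde\cM$ as instantons on $\R^4$, framed at infinity. The $L^2$ metric makes $\widetilde\cM$ a hyperk\"ahler manifold, the quotient of an affine space of decaying connections by the gauge transformations tending to $1$ at infinity \cite{Na}. Its tangent space is
\[
T_B=\{v\in L^2(\R^4)\mid d^*v=0,\ d^+v=0\}.
\]
The tangent space to the $G$-orbit consists of the exact elements of $T_B$. We write $H_B$ for its orthogonal complement in $T_B$. The elements of $H_B$ are orthogonal to every exact form in $L^2$, and $\dim H_B=n$ when $B$ is irreducible.

We recall the curvature of a hyperk\"ahler quotient of a flat space. Let $D$ be the infinitesimal action, let $I_0=1$, and put $m_\mu(v,w)=(\partial_wD)^*I_\mu v$ for $\mu=0,\dots,3$. A horizontal vector field $v$ on the level set satisfies $D^*I_\mu v=0$. Differentiating along $w$, the component of $\partial_wv$ in $I_\mu\operatorname{im}D$ is $\pm I_\mu D(D^*D)^{-1}m_\mu(v,w)$, with a sign depending only on $\mu$. For $\mu=1,2,3$ these components form the second fundamental form of the level set, and for $\mu=0$ the component is O'Neill's tensor. Writing $\|\cdot\|_D$ and $(\cdot,\cdot)_D$ for the norm and inner product defined by $(D^*D)^{-1}$, the formulas of Gauss and O'Neill give
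\begin{equation}\label{hk}
\langle R(v,w)w,v\rangle=3\|m_0(v,w)\|_D^2+\sum_{i=1}^3\Big(\big(m_i(v,v),m_i(w,w)\big)_D-\|m_i(v,w)\|_D^2\Big).
\end{equation}
For instanton moduli spaces this computation is due to Groisser and Parker \cite{GP}.

In the case of $\widetilde\cM$, $D$ is the covariant derivative on sections that vanish at infinity, and $m_\mu(v,w)=m(I_\mu v,w)$. The expression \eqref{hk}, which we denote by $K^\infty_B(v,w)$, is therefore given by \eqref{K} on $\R^4$, with $\Gr$ replaced by $(\nabla^*\nabla)^{-1}$.

\subsection{Large spheres}
For $R\ge1$ consider the round metric of radius $R$ on $\R^4\cup\{\infty\}$,
\[
g_R=\lambda_R^2|dx|^2,\qquad\lambda_R=\big(1+|x|^2/4R^2\big)^{-1}.
\]
Fix an irreducible $B$. Define $V_R$ and $K_R$ in the same way as $V_B$ and $K_B$, using $g_R$ and $\Gr_R=(\nabla^*\nabla+2R^{-2})^{-1}$. A homothety onto the sphere of radius $1/2$ carries $B$ to some $B'\in\cM$, and $K_R$ to a positive multiple of $K_{B'}$.

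\begin{prop}\label{prop:flat}
For $v\in H_B$, let $v_R$ be the $L^2(g_R)$-projection of $v$ to $V_R$. Then $v\mapsto v_R$ is an isomorphism for large $R$, and
\[
K_R(v_R,w_R)\to K^\infty_B(v,w)\qquad(R\to\infty).
\]
\end{prop}

\begin{proof}
Unlabelled norms are Euclidean. Since $\lambda_R\le1$, we have $v\in L^2(g_R)$. A cutoff argument shows that $d^+v=0$ holds weakly across $\infty$. Hodge theory gives $v=v_R+du_R$, and $\eta_R=\lambda_Rdu_R$ satisfies
\[
\|\eta_R\|_2^2=(\lambda_Rv,\eta_R).
\]
So $\eta_R$ is bounded in $L^2$. As $B$ is irreducible, $du_R$ controls $u_R$ on every sufficiently large ball. Every weak limit of $\eta_R$ is therefore exact, and hence orthogonal to $v$. Since $\lambda_Rv\to v$ in $L^2$, we conclude that $\eta_R\to0$, that is,
\begin{equation}\label{l2conv}
\lambda_Rv_R\to v\quad\text{in }L^2.
\end{equation}
The first assertion follows, because $H_B$ and $V_R$ both have dimension $n$.

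By Kato's inequality and scale invariance, sections of any bundle with a metric connection satisfy
\begin{equation}\label{sobolev}
\|u\|^2_{L^4(g_R)}\le c\int\big(|\nabla u|^2+2R^{-2}|u|^2\big)\,d\mathrm{vol}_{g_R},
\end{equation}
with $c$ independent of $R$. Also $|F_B|_{g_R}\le c\lambda_R^{-2}(1+|x|^2)^{-2}$ is uniformly bounded. The Weitzenb\"ock formula for $v_R\in V_R$ and \eqref{sobolev} then bound $v_R$ in $L^4$, a conformally invariant norm on $1$-forms. By Fatou's lemma $v\in L^4$. Interpolating with \eqref{l2conv} gives
\[
\lambda_R^{1/2}v_R\to v\quad\text{in }L^{8/3}.
\]

Let $s_R$ be any of the four sources $m(v_R,w_R)$, $p(v_R,v_R)$, $p(v_R,w_R)$, $p(w_R,w_R)$. We form these with $g_R$ and trivialize $\Lambda^+$ by the $g_R$-orthonormal coordinate frame. The last convergence says that $\lambda_R^3s_R\to s$ in $L^{4/3}$, where $s$ is the corresponding Euclidean source.

By \eqref{sobolev}, the sections $\Gr_Rs_R$ have bounded energy and $\lambda_R\Gr_Rs_R$ is bounded in $L^4$. The metrics and connections converge on compact sets. Any weak limit $u$ therefore lies in $L^4$, has $\nabla u\in L^2$, and solves $\nabla^*\nabla u=s$. Such a solution is unique, since the norm of the difference of two of them is subharmonic and in $L^4$. So $u=(\nabla^*\nabla)^{-1}s$. For a second source $s'_R$ we obtain
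\[
(s'_R,\Gr_Rs_R)_{g_R}=\int_{\R^4}\langle\lambda_R^3s'_R,\lambda_R\Gr_Rs_R\rangle\,dx\ \longrightarrow\ \big(s',(\nabla^*\nabla)^{-1}s\big).\qedhere
\]
\end{proof}

\section{The rank of the obstruction}\label{sec:rank}

Say that a quadratic form \emph{contains the signature $(l_+,l_-)$} if it is nondegenerate of that signature on some subspace. This is an open condition. The aim of this section is the following statement.

\begin{prop}\label{prop:rank}
Let $\kappa\ge2$. Then $n\ge8\kappa-3$, and there exist $B\in\cM$ and $v\in V_B$ such that $K_B(v,\cdot)$ has rank at least $n-6$.

If $G=\SU(2)$ and $\kappa\ge3$, there exist $B$ and $v^\pm\in V_B$ such that $K_B(v^+,\cdot)$ and $K_B(v^-,\cdot)$ contain two different signatures, each with $l_++l_-=n-6$.
\end{prop}

By Proposition \ref{prop:flat}, it suffices to prove these assertions for the restriction of $K^\infty_B$ to $H_B$, with $B$ irreducible.

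\subsection{ADHM data}
We first treat the groups $\Sp(1)=\SU(2)$ and $\Sp(2)$. ADHM data for $\Sp(r)$ are pairs $\ba=(q,b)$, where $q$ is a quaternionic $r\times\kappa$ matrix with columns $q_i$, and $b$ is a symmetric quaternionic $\kappa\times\kappa$ matrix. They form a right $\H$-module with Hermitian product $\operatorname{tr}(q^*q')+\frac12\operatorname{tr}(b^*b')$. The group $\mathrm O(\kappa)$ acts on this module, and the standard generators $\xi_{ij}$ of its Lie algebra, $i<j$, define the skew-Hermitian forms
\[
h_{ij}(\ba,\ba')=q_i^*q'_j-q_j^*q'_i+\sum_l\big(\bar b_{il}b'_{jl}-\bar b_{jl}b'_{il}\big).
\]
The ADHM equations are $h_{ij}(\ba,\ba)=0$. A solution is \emph{regular} if $\binom{q}{b-x}$ is injective for every $x\in\H$. The quotient of the regular solutions by $\mathrm O(\kappa)$ is $\widetilde\cM$, with $\Sp(r)$ acting on $q$ from the left \cite{ADHM,At}. Up to a constant factor, the quotient metric is the $L^2$ metric. This is Maciocia's theorem \cite{Ma} for $\SU(2r)$, restricted to the symplectic instantons. We ignore the constant.

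The tangent space at $\ba$ is $\{v\mid h_{ij}(\ba,v)=0\text{ for all }i<j\}$. Let $\Gamma^{\alpha\beta}$ be the inverse of the Gram matrix of the vectors $\xi_\alpha\cdot\ba$, where $\alpha,\beta$ run over pairs $i<j$. Then \eqref{hk} becomes
\begin{equation}\label{adhmK}
\begin{split}
K^\infty(v,w)=\sum_{\alpha,\beta}\Gamma^{\alpha\beta}\Big(&3\Re h_\alpha(v,w)\Re h_\beta(v,w)+\langle h_\alpha(v,v),h_\beta(w,w)\rangle\\
&-\langle\Im h_\alpha(v,w),\Im h_\beta(v,w)\rangle\Big).
\end{split}
\end{equation}
Note that $\ba\H$ lies in the tangent space, and that adding an element of $\ba\H$ to $v$ or to $w$ does not change \eqref{adhmK}.

\subsection{Widely separated instantons}\label{ss:dilute}
Let $r=1$. Fix $q\in\H^\kappa$ and distinct $b_1,\dots,b_\kappa\in\H$. By the implicit function theorem, for small $\varepsilon$ there is a solution $\ba_\varepsilon$ with first component $\varepsilon q$, diagonal entries $b_i$, and off-diagonal entries $b_{ij}=O(\varepsilon^2)$ subject to $\Re(\overline{(b_i-b_j)}\,b_{ij})=0$; compare \cite{CWS}. It is regular when all $q_i\ne0$, since any null vector of $b-x$ is close to a coordinate line. Its Gram matrix tends to $\operatorname{diag}(|b_i-b_j|^2)$ as $\varepsilon\to0$.

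For $v=(x,y)\in\H^\kappa\times\H^\kappa$ there is a unique tangent vector $v_\varepsilon$ at $\ba_\varepsilon$ with first component $\varepsilon x$ and diagonal entries $y_i$. Its off-diagonal entries are $O(\varepsilon^2)$, and to leading order the $(i,j)$ entry is determined by $(x_i,x_j,y_i-y_j)$. Hence $\varepsilon^{-2}h_{ij}(v_\varepsilon,v'_\varepsilon)$ converges to a skew-Hermitian form in these three variables. This form equals $\bar x_ix'_j-\bar x_jx'_i$ when $y_i=y_j$ and $y'_i=y'_j$. Its null space contains $(q_i,q_j,b_i-b_j)$, because $h_{ij}(\ba_\varepsilon,\cdot)$ vanishes on the tangent space. These two properties determine it: the limit is $h(\rho_{ij}v,\rho_{ij}v')$, where
\begin{gather*}
\rho_{ij}(x,y)=(x_i,x_j)-(q_i,q_j)(b_i-b_j)^{-1}(y_i-y_j)\in\H^2,\\
h\big((s,t),(s',t')\big)=\bar st'-\bar ts'.
\end{gather*}
For $e,e'\in\H^2$ put
\[
k(e,e')=3\big(\Re h(e,e')\big)^2+\langle h(e,e),h(e',e')\rangle-|\Im h(e,e')|^2,
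\]
and note that $k(e+e',e')=k(e,e')$. By \eqref{adhmK},
\begin{equation}\label{K0}
\varepsilon^{-4}K^\infty(v_\varepsilon,w_\varepsilon)\ \longrightarrow\ K^0(v,w):=\sum_{i<j}\frac{k(\rho_{ij}v,\rho_{ij}w)}{|b_i-b_j|^2}.
\end{equation}

The parameters $(q,b,v)$ range over a connected open subset of a vector space, on which $K^0$ has rational coefficients. A lower bound on rank that holds at one point therefore holds on an open dense set.

\begin{lemma}\label{lem:pair}
If $h(e,e)\ne0$, then $k(e,\cdot)$ has null space $\R e$ and signature $(3,4)$.
\end{lemma}

\begin{proof}
Since $k(e\lambda,e'\lambda)=|\lambda|^4k(e,e')$ for $\lambda\in\H$, we may assume that $h(e,e)=\bi$. Choose $e^\perp$ with $h(e,e^\perp)=0$ and $h(e^\perp,e^\perp)=\bi$. In terms of the real components of $\alpha,\beta\in\H$,
\[
k(e,e\alpha+e^\perp\beta)=4\alpha_1^2-2\alpha_2^2-2\alpha_3^2+\beta_0^2+\beta_1^2-\beta_2^2-\beta_3^2.\qedhere
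\]
\end{proof}

\begin{lemma}\label{lem:induction}
For $\kappa\ge2$ and generic $(q,b,v)$, the form $K^0(v,\cdot)$ has rank at least $8\kappa-9$. For $\kappa\ge3$ there are parameters $(q,b,v^\pm)$ for which the forms $K^0(v^\pm,\cdot)$ contain two different signatures, each with $l_++l_-=8\kappa-9$.
\end{lemma}

\begin{proof}
For $\kappa=2$, the map $\rho_{12}$ is onto and the claim is Lemma \ref{lem:pair}. Let $\kappa\ge3$. Write $K^0=K'+K''$, where $K''$ is the sum of the terms with $j=\kappa$ in \eqref{K0}. Let $E_i\cong\H^2$ be the space of vectors supported at the index $i$. The map $\rho_{j\kappa}$ is an isomorphism on $E_\kappa$ if $q_j\ne0$, and on $E_j$ if $q_\kappa\ne0$. Multiplying $q_i$, and the component $x_i$ of both $v$ and $w$, by a real number $t$ multiplies each term of \eqref{K0} involving $i$ by $t^2$.

We first make $K''(v,\cdot)$ nondegenerate on $E_\kappa$. Take $q_1,q_2,q_\kappa\ne0$, take $q_j=0$ for $2<j<\kappa$, and let $v=v_2+v_\kappa\in E_2\oplus E_\kappa$. After rescaling the index $2$ by $s$, we have for $w\in E_\kappa$
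\[
K''(v,w)=\frac{k(\rho_{1\kappa}v_\kappa,\rho_{1\kappa}w)}{|b_1-b_\kappa|^2}+s^2\,\frac{k(\rho_{2\kappa}v,\rho_{2\kappa}w)}{|b_2-b_\kappa|^2}.
\]
For generic $v_\kappa$, the first term has signature $(3,4)$ and null space $\R v_\kappa$. At $w=v_\kappa$, the second term is a positive multiple of $k(\rho_{2\kappa}v_2,\rho_{2\kappa}v_\kappa)$. Fix a generic $v_2$. By Lemma \ref{lem:pair}, this last expression takes both signs on open sets of $v_\kappa$. For small $s$ we thus obtain vectors $v^\pm$, differing only in $E_\kappa$, for which $K''(v^\pm,\cdot)|_{E_\kappa}$ has signature $(4,4)$ and $(3,5)$ respectively.

These conditions are open. By induction, we may perturb the parameters with index less than $\kappa$ so that $K'(v^+,\cdot)=K'(v^-,\cdot)$ is nondegenerate on a subspace $E'\subset E_1\oplus\dots\oplus E_{\kappa-1}$ of dimension $8\kappa-17$. Now rescale the index $\kappa$ by $t$, which replaces $K^0$ by $K'+t^2K''$. The space $E_\kappa$ is null for $K'(v^\pm,\cdot)$. Hence, for small $t$, the form $(K'+t^2K'')(v^\pm,\cdot)$ is nondegenerate on $E'\oplus E_\kappa$, and its signature is the sum of those of $K'(v^\pm,\cdot)|_{E'}$ and $K''(v^\pm,\cdot)|_{E_\kappa}$. This proves both claims.
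\end{proof}

Next, regard $\ba_\varepsilon$ as data for $\Sp(2)$ by adding a zero second row to $q$. The tangent space splits as $T_1\oplus T_2$, where $T_1$ is the tangent space for $\Sp(1)$ and $T_2=\H^\kappa$ consists of the variations $u$ of the second row. The tangent space to the $\Sp(2)$-orbit meets $T_2$ in the line $\tau=\H q$. Let $H_1\subset T_1$ be the orthogonal complement of the $\Sp(1)$-orbit; it has dimension $8\kappa-3$.

\begin{lemma}\label{lem:su2}
For $\kappa\ge2$ there exist an $\SU(2)$-instanton $B_0$ and $v\in H_1$ such that $K^\infty(v,\cdot)$ has rank at least $8\kappa-9$ on $H_1$ and is nondegenerate on $\tau^\perp\subset T_2$. Moreover, Proposition \ref{prop:rank} holds for $G=\SU(2)$.
\end{lemma}

\begin{proof}
The forms $h_{ij}$ vanish on $T_1\times T_2$. For $u\in T_2$, \eqref{adhmK} therefore gives
\[
\varepsilon^{-2}K^\infty(v_\varepsilon,u)\ \longrightarrow\ Q(u)=\sum_{i<j}\frac{\langle h(\rho_{ij}v,\rho_{ij}v),\,\bar u_iu_j-\bar u_ju_i\rangle}{|b_i-b_j|^2}.
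\]
We claim that $Q$ is nondegenerate on $\tau^\perp$ for generic $(q,b,v)$. It suffices to give one example. Take $y=0$, so that $Q$ is independent of $q$. For $2l\le\kappa$ take $x_{2l-1}=1$, $x_{2l}=\bi$ and $|b_{2l-1}-b_{2l}|=1$, and let all other distances $|b_i-b_j|$ be large. Then $Q$ is close to
\[
4\sum_l\langle\bi,\bar u_{2l-1}u_{2l}\rangle,
\]
so it has rank at least $4(\kappa-1)$. Since $Q$ is invariant under left multiplication by $\Sp(1)$, it is given by a quaternionic Hermitian matrix. It is thus nondegenerate on the span of $\kappa-1$ eigenvectors. Choosing $q$ to be the remaining eigenvector proves the claim.

The space $H_1$ is cut out of $T_1$ by $\Im\sum x_i\bar q_i=0$. The map $\lambda\mapsto\sum q_i\lambda\bar q_i$ is invertible on $\Im\H$ for real $q\ne0$, and hence for generic $q$. In that case
\[
T_1=H_1\oplus\ba_\varepsilon\Im\H.
\]
As the second summand does not contribute to \eqref{adhmK}, we may replace $v_\varepsilon$ by its component in $H_1$ and restrict to $H_1$, without changing any rank or signature.

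Choose $(q,b,v)$ satisfying all of these generic conditions and that of Lemma \ref{lem:induction}, with all $q_i\ne0$, and take $\varepsilon$ small. This proves the first statement. Applying the same argument to $(q,b,v^\pm)$, after a small perturbation of $q$, proves the second.
\end{proof}

\subsection{General structure groups}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Embed $\SU(2)$ in $G$ by a long root, which preserves the charge, and let $Z$ be its centralizer. Then
\[
\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak z\oplus(\H\otimes_\H N),
\]
where $\H$ is the standard representation of $\SU(2)$ and $N$ is a quaternionic representation of $Z$. For $G=\Sp(2)$ we have $N=\H$.

View the instanton $B_0$ of Lemma \ref{lem:su2} as a point of $\widetilde\cM$. Its stabilizer is $Z$. The trivial bundle $\mathfrak z$ carries no $L^2$ harmonic $1$-forms, so
\[
T_{B_0}=T_1\oplus(T_2\otimes_\H N),\qquad H_{B_0}=H_1\oplus Y,\qquad Y=\tau^\perp\otimes_\H N.
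\]
Let $v\in H_1$ be given by Lemma \ref{lem:su2}. The element $-1\in\SU(2)$ lies in $Z$ and acts by $1$ on $H_1$ and by $-1$ on $Y$. Hence $H_1$ and $Y$ are orthogonal for the form $K^\infty(v,\cdot)$.

On $Y$, formula \eqref{K} for this form involves only the inner product and the action of $\mathfrak{su}(2)$ on $\H\otimes_\H N$. For the middle term, this follows from the invariance of the inner product. The form is therefore given by $J\otimes1$, where $J$ is the self-adjoint $\H$-linear operator on $\tau^\perp$ obtained for $\Sp(2)$. By Lemma \ref{lem:su2}, $J$ is invertible. Diagonalizing it, we obtain a $Z$-equivariant isometry $Y\cong N^{\kappa-1}$ under which
\[
K^\infty(v,y)=\sum_l\mu_l|y_l|^2,\qquad\mu_l\ne0.
\]

Irreducible instantons are dense in $\widetilde\cM$, and $Z$ acts trivially on $H_1$. By the slice theorem, there is $x\in Y$ for which $\xi\mapsto\xi x$ is injective on $\mathfrak z$. The form $K^\infty(v,\cdot)$ is nondegenerate on $(\mathfrak zx)^\perp\subset Y$ if and only if the inverse form is nondegenerate on $\mathfrak zx$. This says that
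\[
\xi\longmapsto\sum_l\mu_l^{-1}|\xi x_l|^2
\]
is nondegenerate on $\mathfrak z$. The determinant of $\sum_lc_l|\xi x_l|^2$ is a polynomial in $(c_l)$ that is nonzero at $(1,\dots,1)$. It therefore does not vanish identically on any open orthant. After multiplying the $x_l$ by suitable positive numbers, we have the required nondegeneracy.

Let $B_t=\exp_{B_0}(tx)$, using the $L^2$ metric. For $\xi\in\mathfrak z$, the vector $t^{-1}\xi\cdot B_t$ tends to $\xi x$ as $t\to0$. For $\xi\in\mathfrak z^\perp$, the vector $\xi\cdot B_t$ tends to $\xi\cdot B_0$. So $B_t$ is irreducible for small $t>0$, and
\[
H_{B_t}\ \longrightarrow\ H_1\oplus(\mathfrak zx)^\perp.
\]
In particular $n\ge8\kappa-3$. On the limit space, $K^\infty(v,\cdot)$ has nullity at most $6$. Choose $v_t\in H_{B_t}$ tending to $v$. The curvature of $\widetilde\cM$ is continuous, so $K^\infty_{B_t}(v_t,\cdot)$ has rank at least $n-6$ on $H_{B_t}$ for small $t$. Proposition \ref{prop:flat} completes the proof.
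\end{proof}

\section{Global picture}\label{sec:global}

Throughout this section $\kappa\ge2$. By Proposition \ref{prop:rank} we have $n>6$, so that $3n>2n+6$.

\subsection{Proof of Theorem \ref{thm:component}}\label{ss:proof1}
Define
\[
\cD=\{C\in\cN\mid\dim\cH_{\Pi^*C}>2n+6\}.
\]
Locally this is the zero set of certain minors of the Hessian of a Kuranishi potential, so it is a closed real-analytic subset.

Take $B$ and $v$ from Proposition \ref{prop:rank}. By Lemma \ref{lem:sym}, the point $(0,tv,0)$ corresponds to an element of $\Pi^*\cN$ for small $t$. By Lemma \ref{lem:sym} and Theorem \ref{thm:quartic}, the quadratic part of $f$ at this point involves only $w$, and equals
\begin{equation}\label{hessian}
\frac{4\pi^2}{3}t^2K_B(v,w)+O(t^4|w|^2).
\end{equation}
For small $t\ne0$ it has rank at least $n-6$, hence nullity at most $2n+6$. Thus $\cD\ne\cN$. Since $\cN$ is connected, $\cD$ is nowhere dense.

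Now let $C\in\cN\setminus\cD$ and $A=\Pi^*C$. Let $\mathfrak m$ be the $6$-dimensional orthogonal complement of $\mathfrak{su}(4)$ in $\mathfrak{spin}(7)$. Consider the family of $\G_2$-instantons
\begin{equation}\label{family}
(X,C')\longmapsto\exp(X)^*\Pi^*C',\qquad X\in\mathfrak m,\ C'\in\cN.
\end{equation}
We claim that its derivative $\mathfrak m\oplus T_C\cN\to\cH_A$ at $(0,C)$ is injective. It is injective on $T_C\cN$. The element $I_1$ acts by $1$ on the image of $T_C\cN$ and, since it anticommutes with $\mathfrak m$, by $-1$ on the image of $\mathfrak m$. If the claim fails, then $\iota_XF_A$ is exact for some nonzero $X\in\mathfrak m$, and so $\exp(tX)$ preserves $A$ up to gauge.

In that case the curvature of the cone over $A$ has type $(1,1)$ for every complex structure $\exp(tX)I_1\exp(-tX)$. These form a great circle in $S^6$ through $I_1$. After a rotation in $\SU(4)$, we may assume that the circle contains $I_2$. The curvature then has type $(1,1)$ for $I_1$, $I_2$ and $I_3$. As it annihilates the radial vector, it annihilates each $U_i$. The fibers of $\pi$ are simply connected, so $A=\pi^*B'$ for an irreducible connection $B'$, which is ASD by \cite[Lemma 4.1]{W}. By \S\ref{ss:hym}, $\dim V_{B'}=h^1(\mathcal E)=n$. Then \eqref{waldron} gives $\dim\cH_A=3n$, contradicting $C\notin\cD$. This proves the claim.

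Since $\dim\cH_A\le2n+6$, the derivative is an isomorphism. In Kuranishi coordinates, \eqref{family} is therefore a local diffeomorphism onto a neighborhood of $0$ in $\cH_A$. Every point of this neighborhood is critical, and every $\G_2$-instanton near $A$ belongs to the family. The set $\Spin(7)\cdot\Pi^*(\cN\setminus\cD)$ is thus open and smooth of dimension $2n+6$. Its closure contains $\Pi^*\cN\supset\pi^*\cM$. For $\SU(2)$ we have $n=8\kappa-3$, so $2n+6=16\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:obstructed}}
Let $B\in\cM$, and let $f$ be the potential at $\pi^*B$. If $f$ vanished identically, every $\G_2$-instanton near $\pi^*B$ would have a deformation space of dimension $3n$. Then $\cD$ would contain an open set, contrary to \S\ref{ss:proof1}. So $f$ has a lowest nonzero homogeneous term, and every integrable deformation is a zero of the gradient of that term. These zeros form a proper algebraic cone.

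The critical set of $f$ contains a neighborhood of $0$ in each of the subspaces $\{v=0\}$ and $\{w=0\}$, which together span $\cH_A$. If it were a $C^1$ submanifold near $0$, it would be open, and $f$ would vanish identically. This proves (a).

The form $K_B$ depends real-analytically on $B$. The set of $B$ for which $K_B(v,\cdot)$ has rank less than $n-6$ for all $v$ is therefore a closed analytic subset of the connected space $\cM$. By Proposition \ref{prop:rank} it is nowhere dense. Let $B$ lie outside it. For $v$ outside a proper algebraic subset, we have $v\notin W_B$ and the rank is at least $n-6$. By \eqref{null}, the null space of $K_B(v,\cdot)$ is then exactly $\R v+W_B$. If $(v_0,v,w)$ is integrable, Theorem \ref{thm:quartic} places $w$ in this null space. The converse is Lemma \ref{lem:sym}(b). This proves (b). \qed

\subsection{Discussion}
The pullbacks from $S^4$ and their $\SU(4)$-rotations form a subset of $\cN$ of dimension at most $n+5$. The exceptional set $\cD$ can be much larger.

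\begin{prop}\label{prop:wall}
For $G=\SU(2)$ and $\kappa\ge3$, the set of $C\in\cN$ for which $\Pi^*C$ has more than $16\kappa$ independent infinitesimal deformations has real codimension one.
\end{prop}

\begin{proof}
Take $B$ and $v^\pm$ from Proposition \ref{prop:rank}, and consider a small ball in the chart $\{w=0\}$. Away from $\cD$, the Hessian of $f$ has rank exactly $n-6$ by \S\ref{ss:proof1}, so its signature is locally constant there. By \eqref{hessian}, the points $(0,tv^\pm,0)$ lie outside $\cD$ for small $t\ne0$, and the signatures at these two points differ. Hence $\cD$ disconnects the ball, which an analytic subset of codimension at least two cannot do.
\end{proof}

Some genericity is also needed in Theorem \ref{thm:obstructed}(b), at least for larger groups.

\begin{example}
Let $B_1,B_2$ be inequivalent $\SU(2)$-instantons of charge one. Their tensor product $B$ has holonomy $\mathrm{SO}(4)$, and is irreducible as an $\SU(4)$-connection. We may rotate $\pi^*B_1$ by $\Spin(7)$ while keeping $\pi^*B_2$ fixed. Hence $(0,v,w)$ is integrable for all $v,w\in W_{B_1}$. Since $W_{B_1}\cap W_B=0$, we have $w\notin\R v+W_B$ whenever $v$ and $w$ are independent.
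\end{example}

For $\SU(2)$, we do not know whether every $\G_2$-instanton near $\pi^*B$ is a rotated pullback from $\CP^3$. The following criterion, valid for all $G$, shows that any exception is detected by $K_B$.

\begin{prop}\label{prop:criterion}
Suppose that $\pi^*B$ is a limit of $\G_2$-instantons, none of which is gauge equivalent to a $\Spin(7)$-rotation of a pullback from $\CP^3$. Then $K_B$ has a critical point $(v,w)$ with $v,w$ orthonormal and orthogonal to $W_B$.
\end{prop}

\begin{proof}
Let $(v_0,v,w)\to0$ be the Kuranishi coordinates of the given sequence. The space $I_1W_B\oplus I_2W_B$ is tangent to the $\Spin(7)$-orbit of $\pi^*B$. By the implicit function theorem, we may rotate each instanton slightly so that $v,w\perp W_B$. A further rotation by $e^{tI_3}$ makes $v\perp w$. Both vectors are nonzero by Lemma \ref{lem:sym}(a). That lemma and Theorem \ref{thm:quartic} also give
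\[
0=\frac{\partial_vf}{|v||w|^2}=\frac{4\pi^2}{3}\,\partial_vK_B\Big(\frac v{|v|},\frac w{|w|}\Big)+o(1),
\]
and likewise with the roles of $v$ and $w$ exchanged. Passing to a subsequence along which $v/|v|$ and $w/|w|$ converge completes the proof.
\end{proof}

\end{document}
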